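\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\avg}{\mathrm{avg}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{Tight bounds for Max-3SAT with bounded occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The degree of a Boolean formula is the largest number of clauses in which a variable occurs. A random assignment satisfies $7/8$ of the clauses of length three in expectation. In 2000, H\aa stad showed that on formulas of degree $D$ one can achieve the approximation ratio $7/8+\Omega(1/D)$, and in 2001, Trevisan showed that one cannot exceed $7/8+O(1/\sqrt D)$ unless $\mathrm{NP}=\mathrm{RP}$. We close this gap by giving a randomized polynomial-time algorithm with ratio $7/8+\Omega(1/\sqrt D)$. The same gain over the random assignment holds for every Boolean predicate on three variables. Moreover, we prove that every formula of degree $D$ whose clauses lie on distinct triples of variables has an assignment satisfying a $7/8+D^{-1/2-o(1)}$ fraction of the clauses, which answers a question of Barak et al. The proofs adapt two ideas from the recent work of Janzer and Portier on MaxCut in hypergraphs.
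\end{abstract}

\maketitle

\section{Introduction}

In the \emph{Max-3SAT} problem, we are given $m$ clauses, each a disjunction of at most three literals, and we look for an assignment satisfying as many of them as possible. When every clause involves exactly three distinct variables, the problem is called \emph{Max-E3SAT}. We write $\opt$ for the largest number of clauses that can be satisfied simultaneously, and we say that an algorithm has \emph{ratio} $\rho$ if on every instance it satisfies at least $\rho\cdot\opt$ clauses in expectation. A uniformly random assignment has ratio $7/8$ for Max-E3SAT, and Karloff and Zwick \cite{KZ,Zwick02} attained this ratio for Max-3SAT. By a famous theorem of H\aa stad \cite{Hastad01}, any larger constant is NP-hard to achieve.

The situation changes if the instance has \emph{degree} at most $D$, that is, if no variable occurs in more than $D$ clauses. The following two results show that the best ratio then exceeds $7/8$ by an amount which is polynomially small in $D$.

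\begin{theorem}[H\aa stad \cite{Hastad00}]\label{thm:hastad}
Max-E3SAT on instances of degree at most $D$ has a polynomial-time algorithm with ratio $7/8+\Omega(1/D)$.
\end{theorem}

\begin{theorem}[Trevisan \cite{Trevisan}]\label{thm:trevisan}
There is a constant $C$ such that for every $D$, unless $\mathrm{NP}=\mathrm{RP}$, Max-E3SAT on instances of degree at most $D$ has no (randomized) polynomial-time algorithm with ratio $7/8+C/\sqrt D$.
\end{theorem}

The same gap used to exist for Max-3XOR, where the constraints are parity equations. There, Farhi, Goldstone and Gutmann \cite{FGG} obtained a gain of $\Omega(D^{-3/4})$ with a quantum algorithm. Soon afterwards, Barak, Moitra, O'Donnell, Raghavendra, Regev, Steurer, Trevisan, Vijayaraghavan, Witmer and Wright \cite{Barak} obtained the optimal gain $\Omega(1/\sqrt D)$ for Max-$k$XOR with $k$ odd. For other predicates, including 3SAT, they proved this bound only for \emph{triangle-free} instances, in which two constraints share at most one variable and the constraint hypergraph has no triangles. Bounded-degree problems have received renewed attention lately, see \cite{GHLMM,Buhai,Ghosh} for constraints on two variables and \cite{KSE} for an extension of Theorem \ref{thm:trevisan} to linear constraints over finite fields. To our knowledge, however, Theorem \ref{thm:hastad} has remained the best published guarantee for general instances of Max-E3SAT.

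Our main result shows that Trevisan's bound is the truth, even if shorter clauses are allowed.

\begin{theorem}\label{thm:main}
Max-3SAT on instances of degree at most $D$ has a randomized polynomial-time algorithm with ratio $7/8+\Omega(1/\sqrt D)$.
\end{theorem}

The running time is bounded by a fixed polynomial in the size of the input, so $D$ need not be constant. We deduce Theorem \ref{thm:main} from a statement about arbitrary constraints. A \emph{ternary instance} is a list of Boolean constraints, each involving at most three Boolean variables, none of which is satisfied by all assignments. Different constraints may use different predicates, and they may overlap or repeat in any way. We write $\avg$ for the expected number of constraints satisfied by a uniformly random assignment.

\begin{theorem}\label{thm:ternary}
There are an absolute constant $c>0$ and a randomized polynomial-time algorithm which, given a ternary instance with $m$ constraints and degree at most $D$, satisfies in expectation at least
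\[
\avg+\max\Big\{0,\ \frac{cm}{\sqrt D}-(m-\opt)\Big\}
\]
constraints.
\end{theorem}

In particular, if every constraint is satisfied by at least a $\mu$ fraction of the assignments, then the algorithm satisfies at least $\mu m+\mu(cm/\sqrt D-m+\opt)$ constraints, so it has ratio $\mu+\mu c/\sqrt D$.

Theorem \ref{thm:ternary} promises a gain over $\avg$ only for nearly satisfiable instances, which is all that matters for the ratio. One can also ask how much can be gained on \emph{every} instance. Barak et al.\ constructed Max-2SAT instances of degree $O(D)$ in which no assignment satisfies more than a $3/4+O(1/D)$ fraction of the clauses, and they left the next case open.

\begin{question}[Barak et al.\ \cite{Barak}]\label{q:barak}
Are there Max-E3SAT instances of degree $D$ in which no assignment satisfies more than a $7/8+O(1/D)$ fraction of the clauses?
\end{question}

Some non-degeneracy condition is needed here, as every assignment satisfies exactly seven of the eight clauses on a given triple. We use the one imposed in \cite{Barak} for Max-$k$XOR, namely that different constraints have different sets of variables. The answer is then negative.

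\begin{theorem}\label{thm:absolute}
Let $D\ge2$. Every Max-E3SAT instance with $m$ clauses and degree at most $D$, in which no two clauses have the same set of variables, satisfies
\[
\opt\ge\frac78m+\Omega\Big(\frac{m}{\sqrt D(\log D)^6}\Big).
\]
\end{theorem}

This is best possible up to the logarithmic factor. Indeed, put a clause with random signs on each of $m$ distinct triples which cover $n=O(m/D)$ variables. Then Hoeffding's inequality and a union bound give $\opt\le 7m/8+O(\sqrt{mn})$ with positive probability.

\section{Proof ideas}

Our starting point is the work of Janzer and Portier \cite{JP} on large cuts in hypergraphs. They expose a part of a random cut and let the remaining vertices respond to the resulting fluctuations. Two features of their argument are important for us. First, the response is computed from a \emph{modular surrogate} of each hyperedge. This is a congruence which correlates with the event of interest, but which stays unbiased until all of its variables are exposed. Second, their semidefinite programming (SDP) bound has as its error term a sum of squared inner products. This avoids the logarithmic loss in the general rounding theorem for quadratic forms \cite{CW}. We do not apply the theorems of \cite{JP} directly, but we use both ideas.

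\subsection{The basic step: a modular response}

Let the variables take values in $\{\pm1\}$, and write the number of satisfied clauses as $\avg+f_1+f_2+f_3$, where $f_r$ is homogeneous of degree $r$. The surrogate of a clause is the condition that the number of its true literals is $1$ modulo $2$. We expose two independent random assignments $y$ and $z$. Each surrogate containing a variable $u$ then votes for a value of $u$, with its other two variables read from $y$ and $z$. We let $g_u$ be the sum of the votes, and the response of $u$ is $w_u=\sin(\theta g_u)$, where $\theta$ has order $1/\sqrt D$. A suitable random combination of $y$, $z$ and $w$ gains $\Omega(m/\sqrt D)$ from $f_3$, and $f_1$ cancels. For Max-3XOR there is nothing else to consider, and this is essentially the algorithm of \cite{Barak}, which builds on a decoupling trick of Khot and Naor \cite{KN}.

For Max-3SAT, we may lose in $f_2$. The loss is at most the sum of the absolute values of the correlations
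\[
R_{uv}=\E[w_uw_v]
\]
over the pairs $u,v$ in the clauses. Because of the surrogates, $\E[g_ug_v]$ only involves pairs of clauses on triples of the form $\{u,i,j\}$ and $\{v,i,j\}$. In \cite{JP}, the analogous configurations are counted with the help of codegree bounds. We have no such bounds, and the loss can be of order $m$.

\subsection{First main idea: the error terms reveal the optimal assignment}

Suppose that an optimal assignment $x^*$ satisfies all the surrogates. Negating the variables with $x^*_u=-1$ turns every surrogate into the equation $x_ux_ix_j=1$. Hence
\[
x^*_ux^*_vR_{uv}=R^+_{uv},
\]
where $R^+$ is the correlation matrix of the system in which all right-hand sides are $1$. We can estimate both $R$ and $R^+$ without knowing $x^*$. Thus, whenever a pair causes a loss, we learn the value of $x^*_ux^*_v$.

This observation has to survive when about $m/\sqrt D$ surrogates are violated by $x^*$. Changing one vote moves $w_u$ by $O(1/\sqrt D)$, which is too weak a bound for this purpose. By counting walks of odd length, we show that it moves $R_{uv}$ by only $O(1/D)$.

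\subsection{Second main idea: turning the SDP error term into a gain}

We put our guesses for the products $x^*_ux^*_v$ in the objective function of an SDP relaxation. If the loss above is large, then the SDP has to return a solution which violates many surrogates or has a large sum of squared inner products inside the clauses. The latter is the kind of quantity which appears as the error term in the SDP bound of \cite{JP}. In our setting it can be converted into a gain. The reason is that, on a triple $\{u,i,j\}$ where the surrogate holds, the correlation of $x_i$ and $x_j$ equals the bias of $x_u$, up to the sign of the equation. Their product therefore contributes a square to $f_3$. This gives a rounding theorem with no logarithmic loss, Theorem \ref{thm:sdp}.

\subsection{Organization of this paper}

Section \ref{sec:prelim} contains notation and two simple lemmas. The SDP bound is proved in Section \ref{sec:sdp}, and the modular response is analysed in Section \ref{sec:response}. We combine them in Section \ref{sec:algorithm} to prove Theorems \ref{thm:ternary} and \ref{thm:main}. Theorem \ref{thm:absolute} is proved in Section \ref{sec:general}, and Section \ref{sec:remarks} contains some concluding remarks.

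\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} All implied constants are absolute, and $\sgn(0)=0$. For a matrix or tensor, $\|\cdot\|_{\mathrm F}$ is the Euclidean norm of its entries. For a matrix, $\|\cdot\|$ is the operator norm, and $\preceq$ is the positive semidefinite order.

Fix a ternary instance with $m$ constraints and degree at most $D$. By adding new dummy variables and deleting unused ones, we may assume that the variables are $x_1,\dots,x_n\in\{\pm1\}$, that each constraint $e$ is a function $P_e:\{\pm1\}^{S_e}\to\{0,1\}$ with $|S_e|=3$, and that the sets $S_e$ cover $[n]$. Let $\cP$ be the multiset containing the three pairs in $S_e$ for each $e$. It has $3m$ members, and each variable lies in at most $2D$ of them.

We write $x_S=\prod_{u\in S}x_u$. The Fourier expansion of $P_e$ has the form
\[
P_e=\mu_e+q_e+a_e\chi_e,\qquad \chi_e(x)=\sigma_ex_{S_e},
\]
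where $\mu_e$ is a constant, $q_e$ consists of the terms of degree $1$ and $2$, $a_e\ge0$ and $\sigma_e\in\{\pm1\}$. (If $a_e=0$, we take $\sigma_e=1$.) Every non-constant coefficient has absolute value at most $1/2$. The equation $\chi_e=1$ is the \emph{surrogate} of $e$. The \emph{advantage} of the instance is the multilinear polynomial
\[
f(x)=\sum_e(P_e(x)-\mu_e)=\sum_{S\neq\emptyset}\hat f(S)x_S=f_1(x)+f_2(x)+f_3(x),
\]
where $f_r$ is homogeneous of degree $r$. Given $x\in[-1,1]^n$, choosing independent signs with means $x_u$ produces an assignment with expected advantage $f(x)$. It therefore suffices to find good points of $[-1,1]^n$.

We say that $e$ has \emph{parity type} if $\chi_e(x)=1$ implies $P_e(x)=1$. For example, every clause of length three has parity type. Let $\beta_e(x)=0$ if $e$ has parity type and $\chi_e(x)=1$, and let $\beta_e(x)=1$ otherwise. For an assignment $x$, put
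\[
U(x)=\sum_e(1-P_e(x))\qquad\text{and}\qquad B(x)=\sum_e\beta_e(x).
\]

Our first lemma is a form of Feige's 3XOR principle \cite{Feige}. The special role of the predicates of parity type goes back to Zwick \cite{Zwick98}.

\begin{lemma}\label{lem:parity}
If $e$ has parity type, then $a_e\ge1/8$. Moreover, for every $e$ and every $x\in\{\pm1\}^{S_e}$,
\[
q_e(x)+1-P_e(x)\ge\beta_e(x)/4\qquad\text{and}\qquad a_e\chi_e(x)\ge1/8-\beta_e(x).
\]
\end{lemma}

\begin{proof}
Under the uniform distribution, we have $1-\mu_e-a_e=\E[(1-P_e)(1+\chi_e)]$. This is $0$ if $e$ has parity type, and at least $1/4$ otherwise. In the first case $a_e=1-\mu_e\ge1/8$, since $P_e$ is not identically $1$.

Now $q_e(x)+1-P_e(x)=1-\mu_e-a_e\chi_e(x)$. This is at least $1/4$ if $e$ does not have parity type, and it equals $2a_e\beta_e(x)$ if it does. The last inequality follows from $a_e\ge1/8$ when $\beta_e(x)=0$, and from $a_e\le1/2$ when $\beta_e(x)=1$.
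\end{proof}

Let $T$ be the symmetric tensor with $T_{uij}=\hat f(\{u,i,j\})$ for distinct $u,i,j$, and with all other entries $0$. We write $T(y,z,w)=\sum_{u,i,j}T_{uij}y_iz_jw_u$, so that $f_3(x)=T(x,x,x)/6$. The next lemma is a standard polarization identity, similar to those in \cite{KN,Barak}.

\begin{lemma}\label{lem:decouple}
Let $(s_1,s_2,s_3)$ be uniformly distributed on the four triples of signs with product $1$. Then for all $y,z,w\in\R^n$,
\[
\E[f(s_1y+s_2z+s_3w)]=f_2(y)+f_2(z)+f_2(w)+T(y,z,w).
\]
\end{lemma}

\begin{proof}
The signs are unbiased and pairwise independent. A product of three of them has expectation $1$ if the three indices are distinct, and $0$ otherwise. Expanding $f_1$, $f_2$ and $f_3$ gives the result.
\end{proof}

To handle short clauses in Theorem \ref{thm:main}, we need the following result. It is not used for Max-E3SAT or for Theorems \ref{thm:ternary} and \ref{thm:absolute}. The bound for short clauses is due to Goemans and Williamson \cite{GW}.

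\begin{theorem}[Karloff--Zwick \cite{KZ}, Zwick \cite{Zwick02}]\label{thm:KZ}
Given a Max-3SAT instance, one can compute in polynomial time numbers $\lambda_e\in[0,1]$ with $\sum_e\lambda_e\ge\opt$, and sample an assignment which satisfies each clause $e$ of length three with probability at least $\frac78\lambda_e$, and each shorter clause $e$ with probability at least $0.878\lambda_e$.
\end{theorem}

As usual, we ignore the numerical errors made in solving semidefinite programs and sampling Gaussians. They can be made smaller than any given inverse polynomial in $m$.

\section{An SDP bound for ternary constraints}\label{sec:sdp}

We use the following version of the basic SDP relaxation (see \cite{KZ,Raghavendra}).

\begin{definition}
An \emph{SDP solution} $\nu$ consists of a vector $b\in\R^n$, a positive semidefinite $n\times n$ matrix $X$ with unit diagonal, and a probability distribution $\nu_e$ on $\{\pm1\}^{S_e}$ for every $e$, such that $\E_{\nu_e}[x_u]=b_u$ and $\E_{\nu_e}[x_ux_v]=X_{uv}$ for all $u,v\in S_e$. We put
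\[
U(\nu)=\sum_e\E_{\nu_e}[1-P_e],\qquad B(\nu)=\sum_e\E_{\nu_e}[\beta_e],\qquad V(\nu)=\sum_eV_e,
\]
where $V_e=\sum_{u\in S_e}b_u^2+\sum_{\{u,v\}\subset S_e}X_{uv}^2$, and the second sum is over the three pairs in $S_e$.
\end{definition}

Note that $b\in[-1,1]^n$, and that $U$ and $B$ are linear in $\nu$. Every assignment $x$ gives an SDP solution with $b=x$ and $X=xx^{\mathsf T}$, on which $U$ and $B$ take the values $U(x)$ and $B(x)$.

For $s\in[0,1]$ and $t\in[-1,1]$, let $\xi\in\{\pm1\}^n$ be the vector of signs of a centred Gaussian vector with covariance matrix $(1-s)I+sX$, and define
\[
x^{s,t}=(tb+\xi)/2\in[-1,1]^n.
\]
The vector $\xi$ is the hyperplane rounding of \cite{GW}, applied after an outward rotation \cite{Zwick99}.

\begin{theorem}[SDP bound for ternary constraints]\label{thm:sdp}
There are an absolute constant $C_0$ and four fixed pairs $(s,t)$ with the following property. For any SDP solution $\nu$, the largest value $M(\nu)$ of $\E[f(x^{s,t})]$ over these pairs is non-negative and satisfies
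\[
V(\nu)+B(\nu)\le C_0\big(M(\nu)+U(\nu)\big).
\]
\end{theorem}

For the rest of this section we omit $\nu$ from the notation. For a constraint $e$ with $S_e=\{u,i,j\}$, let
\[
Z_e=a_e\sigma_e(b_uX_{ij}+b_iX_{uj}+b_jX_{ui}),
\]
and let $Z=\sum_eZ_e$. We first show that $Z$ is essentially a sum of squares.

\begin{lemma}\label{lem:squares}
We have $Z\ge V/16-3B$.
\end{lemma}

\begin{proof}
Let $p=\E_{\nu_e}[\beta_e]$. It is enough to show that $Z_e\ge V_e/16-3p$. If $e$ does not have parity type, then $p=1$, and the claim follows from $Z_e\ge-3/2$ and $V_e\le6$.

If $e$ has parity type, then under $\nu_e$ we have $\sigma_ex_ix_j=x_u$ with probability $1-p$. Hence $|\sigma_eX_{ij}-b_u|\le2p$, and so
\[
\sigma_eb_uX_{ij}=\frac{b_u^2+X_{ij}^2-(\sigma_eX_{ij}-b_u)^2}{2}\ge\frac{b_u^2+X_{ij}^2}{2}-2p.
\]
Summing over the three choices of $u$ gives $Z_e\ge a_e(V_e/2-6p)$. Since $1/8\le a_e\le1/2$, the claim follows.
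\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sdp}]
Let $L=f_1(b)$ and $Q=\sum_{u<v}\hat f(\{u,v\})X_{uv}$. By Lemma \ref{lem:parity},
\begin{equation}\label{eq:LQ}
L+Q=\sum_e\E_{\nu_e}[q_e]\ge B/4-U.
\end{equation}
The vectors $\xi$ and $-\xi$ have the same distribution, so the moments of $\xi$ of odd order vanish. For $u\ne v$, the formula for the correlation of two Gaussian signs gives
\[
\E[\xi_u\xi_v]=\frac2\pi\arcsin(sX_{uv})=\frac2\pi sX_{uv}+O(s^3X_{uv}^2).
\]
Moreover, the contribution of a constraint $e$ to each of $f_2(b)$ and $f_3(b)$ is $O(V_e)$. Expanding $f(x^{s,t})$, we find that for some absolute constant $C_1\ge1$,
\begin{equation}\label{eq:expand}
\E[f(x^{s,t})]\ge\frac t2L+\frac{s}{2\pi}Q+\frac{st}{4\pi}Z-C_1(t^2+s^3)V.
\end{equation}

Our first pair is $(0,0)$, for which $\E[f(x^{0,0})]=0$. This ensures that $M\ge0$.

Next, take $t=s^{3/2}$. By \eqref{eq:LQ}, \eqref{eq:expand} and Lemma \ref{lem:squares},
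\[
\E[f(x^{s,t})]\ge\Big(\frac{s}{8\pi}-\frac{3s^{5/2}}{4\pi}\Big)B+\Big(\frac{s^{5/2}}{64\pi}-2C_1s^3\Big)V-|L|-U.
\]
For the second pair, fix $s>0$ so small that both brackets are positive. Then for some absolute constant $c_1\in(0,1)$,
\begin{equation}\label{eq:VB}
c_1(V+B)\le M+|L|+U.
\end{equation}

The last two pairs are $(0,\pm t_1)$, where $t_1=c_1/(4C_1)$. For one of them, \eqref{eq:expand} gives $M\ge t_1|L|/2-C_1t_1^2V$, that is, $|L|\le2M/t_1+c_1V/2$. Substituting this in \eqref{eq:VB} completes the proof.
\end{proof}

\section{The modular response}\label{sec:response}

Throughout this section, $y$ and $z$ are independent and uniformly distributed on $\{\pm1\}^n$, and
\[
\theta=\frac1{16\sqrt D}.
\]
Let $A_{uij}=\sgn(T_{uij})$. Thus $A$ retains one surrogate on each triple which appears in $f_3$. For each $u$, the matrix $A_u=(A_{uij})_{i,j}$ has at most $2D$ non-zero entries. Let $A^+_u$ be the matrix of their absolute values. Define
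\[
w_u=\sin(\theta\,y^{\mathsf T}A_uz),\qquad w^+_u=\sin(\theta\,y^{\mathsf T}A^+_uz),
\]
and
\[
R_{uv}=\E[w_uw_v],\qquad R^+_{uv}=\E[w^+_uw^+_v],\qquad \kappa=\sum_{\{u,v\}\in\cP}|R_{uv}|.
\]
Both results of this section rest on the following estimate.

\begin{lemma}\label{lem:walks}
Let $N$ be an $n\times n$ matrix with entries in $[-2,2]$ and $\sum_{i,j}|N_{ij}|\le4D$. Then for all $i,j\in[n]$,
\[
\big|\E[y_iz_j\sin(\theta\,y^{\mathsf T}Nz)]-\theta N_{ij}\big|\le\theta/2.
\]
\end{lemma}

\begin{proof}
Let $K$ be the matrix with entries $4\theta|N_{kl}|$. These entries are at most $8\theta$ and their sum is at most $16\theta D$. Since $8\theta\cdot16\theta D=1/2$, we have $\|K\|_{\mathrm F}^2\le1/2$.

Let $\gamma,\gamma'$ be independent standard Gaussian vectors in $\R^n$, and let $m_r=\E[\gamma_i\gamma'_j(\gamma^{\mathsf T}K\gamma')^r]$. Every mixed moment of independent uniform signs lies between $0$ and the corresponding Gaussian moment. Hence, by expanding the power,
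\[
\big|\E[y_iz_j(\theta\,y^{\mathsf T}Nz)^r]\big|\le4^{-r}m_r,
\]
and in particular $m_r\ge0$. The linear term in the Taylor series of the sine contributes exactly $\theta N_{ij}$. So the quantity to be bounded is at most
\begin{equation}\label{eq:tail}
\sum_{r\ge3}\frac{4^{-r}m_r}{r!}\le\frac1{64}\sum_{r\ge0}\frac{m_r}{r!}=\frac1{64}\E[\gamma_i\gamma'_j\exp(\gamma^{\mathsf T}K\gamma')].
\end{equation}
Here the sum and the expectation can be exchanged because $\|K\|<1$.

The last expectation is a Gaussian integral with inverse covariance matrix $\left(\begin{smallmatrix}I&-K\\-K^{\mathsf T}&I\end{smallmatrix}\right)$, so it equals
\[
\det(I-K^{\mathsf T}K)^{-1/2}\sum_{\ell\ge0}\big(K(K^{\mathsf T}K)^\ell\big)_{ij}.
\]
The determinant is at least $1-\|K\|_{\mathrm F}^2\ge1/2$. The $\ell$-th term of the series is a sum over walks of length $2\ell+1$ from $i$ to $j$. In each walk, we bound the $\ell+1$ factors in odd positions by $8\theta$. The $\ell$ factors in even positions involve disjoint pairs of summation indices, and together they involve all of these indices. Therefore
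\[
\big(K(K^{\mathsf T}K)^\ell\big)_{ij}\le(8\theta)^{\ell+1}(16\theta D)^\ell=8\theta\cdot2^{-\ell}.
\]
It follows that \eqref{eq:tail} is at most $\sqrt2\cdot16\theta/64\le\theta/2$.
\end{proof}

We can now bound the advantage of the response. Let $x^{\mathrm{mod}}=(s_1y+s_2z+s_3w)/3\in[-1,1]^n$, where the signs $s_1,s_2,s_3$ are as in Lemma \ref{lem:decouple} and are independent of $y$ and $z$.

\begin{lemma}\label{lem:gain}
For every assignment $x^*$, we have
\[
\E[f(x^{\mathrm{mod}})]\ge\frac{\theta m}{72}-\kappa-B(x^*).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:walks} with $N=A_u$, we have $T_{uij}\E[y_iz_jw_u]\ge\theta|T_{uij}|/2$ for all $u,i,j$. Using also Lemma \ref{lem:parity}, we get
\[
\E[T(y,z,w)]\ge3\theta\sum_{|S|=3}|\hat f(S)|\ge3\theta f_3(x^*)\ge3\theta\big(m/8-B(x^*)\big).
\]
Furthermore, $\E[f_2(y)]=\E[f_2(z)]=0$ and $\E[f_2(w)]\ge-\kappa/2$. Lemma \ref{lem:decouple}, applied to $y/3$, $z/3$ and $w/3$, now gives
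\[
\E[f(x^{\mathrm{mod}})]\ge\frac\theta9\big(m/8-B(x^*)\big)-\frac\kappa{18},
\]
which implies the lemma.
\end{proof}

The next lemma says that the matrices $R$ and $R^+$ carry information about every assignment which violates few surrogates.

\begin{lemma}\label{lem:stable}
For every assignment $x^*$, we have
\[
\sum_{\{u,v\}\in\cP}\big|x^*_ux^*_vR_{uv}-R^+_{uv}\big|\le B(x^*)/4.
\]
\end{lemma}

\begin{proof}
For two matrices $N,N'$, let $\rho(N,N')=\E[\sin(\theta\,y^{\mathsf T}Nz)\sin(\theta\,y^{\mathsf T}N'z)]$. Let $A^*_u$ be the matrix with entries $A_{uij}x^*_ux^*_ix^*_j$. Multiplying $y$ and $z$ coordinatewise by $x^*$ does not change their joint distribution, and the sine is odd. Hence
\[
x^*_ux^*_vR_{uv}=\rho(A^*_u,A^*_v),\qquad\text{while}\qquad R^+_{uv}=\rho(A^+_u,A^+_v).
\]
Let $(N,N')$ lie on the segment between $(A^*_u,A^*_v)$ and $(A^+_u,A^+_v)$. We have
\[
\frac{\partial\rho}{\partial N_{ij}}=\frac\theta2\,\E\Big[y_iz_j\Big(\sin\big(\theta\,y^{\mathsf T}(N+N')z\big)-\sin\big(\theta\,y^{\mathsf T}(N-N')z\big)\Big)\Big].
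\]
Both $N+N'$ and $N-N'$ satisfy the assumptions of Lemma \ref{lem:walks}. So this derivative has absolute value at most $5\theta^2/2\le1/(100D)$. By symmetry, the same holds for the derivatives in the entries of $N'$.

Call a triple $S$ \emph{wrong} if $\hat f(S)x^*_S<0$, and let $t_u$ be the number of wrong triples containing $u$. The matrices $A^*_u$ and $A^+_u$ differ in $2t_u$ entries, and in each of them by $2$. Therefore
\[
\big|x^*_ux^*_vR_{uv}-R^+_{uv}\big|\le\frac{t_u+t_v}{25D}.
\]
Summing over $\cP$ gives at most $\frac2{25}\sum_ut_u$. Since $\hat f(S)x^*_S=\sum_{e:S_e=S}a_e\chi_e(x^*)$, every wrong triple carries a constraint $e$ with $\chi_e(x^*)=-1$, and so with $\beta_e(x^*)=1$. Thus $\sum_ut_u\le3B(x^*)$, and the lemma follows.
\end{proof}

\section{The approximation algorithm}\label{sec:algorithm}

We are now ready to prove our main results.

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
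We first replace $D$ by $\min\{D,m\}$. Then, if necessary, we increase $D$ to a sufficiently large absolute constant, which only affects the value of $c$. The algorithm is as follows.

\begin{enumerate}
\item Draw $D^2$ independent copies of $(y,z)$. For each $\{u,v\}\in\cP$, let $\tilde R_{uv}$ and $\tilde R^+_{uv}$ be the empirical means of $w_uw_v$ and $w^+_uw^+_v$, and let $W_{uv}=\tilde R_{uv}\sgn(\tilde R^+_{uv})$.
\item Find an SDP solution $\nu$ which maximizes the linear function
\[
\Psi(\nu)=\sum_{\{u,v\}\in\cP}W_{uv}X_{uv}+2B(\nu)-2C_0U(\nu),
\]
where $C_0$ is the constant from Theorem \ref{thm:sdp}.
\item With fresh randomness, sample $x^{\mathrm{mod}}$ and the four points $x^{s,t}$ from Theorem \ref{thm:sdp}. Round each of them to an assignment, and output the best of the five.
\end{enumerate}

This takes polynomial time. Let $\alpha$ be the expected advantage of the output. Then
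\begin{equation}\label{eq:alpha}
\alpha\ge\E[M(\nu)]\ge0\qquad\text{and}\qquad\alpha\ge\E[f(x^{\mathrm{mod}})].
\end{equation}
Let $x^*$ be an optimal assignment, and write $B^*=B(x^*)$ and $U^*=U(x^*)=m-\opt$. Put
\[
\tilde\kappa=\sum_{\{u,v\}\in\cP}|\tilde R_{uv}|\qquad\text{and}\qquad\eta=\sum_{\{u,v\}\in\cP}\big(|\tilde R_{uv}-R_{uv}|+|\tilde R^+_{uv}-R^+_{uv}|\big).
\]
Each empirical mean has variance at most $D^{-2}$, so $\E[\eta]\le6m/D$.

We fix the outcome of the first step and bound $\Psi(\nu)$ from both sides. For all reals $p$ and $p'$, we have $p\sgn(p')\ge|p|-2|p-p'|$. Applying this with $p=x^*_ux^*_v\tilde R_{uv}$ and $p'=\tilde R^+_{uv}$, and then using Lemma \ref{lem:stable}, we get
\[
\sum_{\{u,v\}\in\cP}W_{uv}x^*_ux^*_v\ge\tilde\kappa-2\eta-B^*/2.
\]
Since $x^*$ gives an SDP solution and $\nu$ is optimal, it follows that
\begin{equation}\label{eq:lower}
\Psi(\nu)\ge\tilde\kappa+B^*-2\eta-2C_0U^*.
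\end{equation}
On the other hand, $|W_{uv}|\le|\tilde R_{uv}|\le1$, so $W_{uv}X_{uv}\le(|\tilde R_{uv}|+X_{uv}^2)/2$. By Theorem \ref{thm:sdp},
\begin{equation}\label{eq:upper}
\Psi(\nu)\le\tilde\kappa/2+2\big(V(\nu)+B(\nu)\big)-2C_0U(\nu)\le\tilde\kappa/2+2C_0M(\nu).
\end{equation}
Comparing \eqref{eq:lower} with \eqref{eq:upper} and using $\kappa\le\tilde\kappa+\eta$, we obtain
\[
\kappa+B^*\le4C_0\big(M(\nu)+U^*\big)+5\eta.
\]
Now take expectations. Together with Lemma \ref{lem:gain} and \eqref{eq:alpha}, this gives
\[
\frac{m}{1152\sqrt D}=\frac{\theta m}{72}\le\alpha+\kappa+B^*\le(4C_0+1)(\alpha+U^*)+\frac{30m}{D}.
\]
As $D$ is large, the last term is at most half of the left-hand side. Hence $\alpha\ge cm/\sqrt D-U^*$ for an absolute constant $c>0$. Since also $\alpha\ge0$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may delete repeated literals, as well as clauses that are empty or always true. Suppose that $m$ clauses remain, of which $m_3$ have length three. We run the algorithms of Theorems \ref{thm:ternary} and \ref{thm:KZ}, and we return the better assignment. Let $\lambda$ be the sum of $\lambda_e$ over the clauses of length at most two.

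The algorithm of Theorem \ref{thm:KZ} satisfies at least $\frac78\opt+0.003\lambda$ clauses in expectation. Since $m\ge\opt$, we are done if $\lambda\ge cm/\sqrt D$.

Suppose that $\lambda<cm/\sqrt D$. We have $\avg\ge m/2+3m_3/8$ and $m_3\ge\opt-\lambda$. The maximum of two numbers is at least their mean, so the algorithm of Theorem \ref{thm:ternary} satisfies in expectation at least
\[
\frac m2+\frac38(\opt-\lambda)+\frac12\Big(\frac{cm}{\sqrt D}-m+\opt\Big)\ge\frac78\opt+\frac{cm}{8\sqrt D}
\]
clauses, as required.
\end{proof}

\section{Formulas that are far from satisfiable}\label{sec:general}

In this section we prove Theorem \ref{thm:absolute}. Without a nearly satisfying assignment, Lemma \ref{lem:stable} is of no use. Instead, we expose random vectors in suitable eigenspaces, where the loss in $f_2$ can be bounded directly. We may assume that $D$ is large. Let $M=\max f=\opt-7m/8\ge0$.

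The vectors that we construct need not lie in $[-1,1]^n$, so we begin with a truncation lemma. Put $k=\lceil2\ln D\rceil$ and $\eps=1/(24k)$.

\begin{lemma}\label{lem:truncate}
Let $x\in\R^n$ be a random vector whose coordinates are polynomials of degree at most $2$ in independent uniform signs, and suppose that $\E[x_u^2]\le64$ for every $u$. Then $\E[f(\eps x)]\le M+O(m/D)$.
\end{lemma}

\begin{proof}
The hypercontractive inequality \cite[Theorem 9.21]{ODonnell} gives $\|x_u\|_p\le(p-1)\|x_u\|_2\le8p$ for all $p\ge2$. Taking $p=k$, we get $\mathbb P(|\eps x_u|>1)\le3^{-k}\le D^{-2}$. Let $\bar x_u$ be the point of $[-1,1]$ closest to $\eps x_u$. For $|S|\le3$, we have $|(\eps x)_S-\bar x_S|\le|(\eps x)_S|$, and the left-hand side is non-zero with probability at most $3D^{-2}$. Also, $\|(\eps x)_S\|_2=O(1)$ by H\"older's inequality and the case $p=6$. So $\E|(\eps x)_S-\bar x_S|=O(1/D)$ by the Cauchy--Schwarz inequality. As $\sum_S|\hat f(S)|=O(m)$ and $f(\bar x)\le M$, the lemma follows.
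\end{proof}

Let $F$ be the symmetric matrix with $f_2(x)=x^{\mathsf T}Fx$, and let $|F|=(F^2)^{1/2}$. The next lemma is the relation between surplus and energy used by R\"aty and Tomon \cite{RT}.

\begin{lemma}\label{lem:energy}
We have $\eps^2\tr|F|=O(M+m/D)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $F$ with positive eigenvalues, and let $x=\Pi y$ for a uniform $y\in\{\pm1\}^n$. Then $\E[x_u^2]\le1$. Since $x$ is symmetric and $\tr F=0$, we have $\E[f(\eps x)]=\eps^2\tr(F\Pi)=\eps^2\tr|F|/2$. Now apply Lemma \ref{lem:truncate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:absolute}]
As the clauses lie on distinct triples, we have $T=A/8$, and each clause gives six non-zero entries of $A$. Let $\tau=1+2D\tr|F|/m$, and let $Y$ be the set of variables $u$ with $|F|_{uu}\le\tau$. At most $m/(2D)$ variables lie outside $Y$, so at least $m/2$ clauses lie inside $Y$. From now on, all vectors are supported on $Y$, and we restrict $A$ and $T$ to $Y^3$. Note that $\|A\|_{\mathrm F}^2\ge3m$.

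Let $G$ be the principal submatrix of $|F|$ on $Y$, and define positive semidefinite matrices $\Gamma$ and $H$ on $Y$ by
\[
\Gamma_{uv}=\frac1D\sum_{i,j\in Y}A_{uij}A_{vij}\qquad\text{and}\qquad H=G/\tau+\Gamma.
\]
The absolute row sums of $F$ are at most $D$, and those of $\Gamma$ are at most $2D$. Moreover, $\Gamma_{uu}\le2$ and $\tr\Gamma\le6m/D$. Therefore
\begin{equation}\label{eq:H}
H_{uu}\le3,\qquad\tr H\le7m/D,\qquad\|H\|\le3D,\qquad f_2(x)\ge-\tau\,x^{\mathsf T}Hx\quad\text{for all }x\in\R^Y.
\end{equation}

Let $J=\lceil\log_2(3D)\rceil$. Let $\Pi_0$ be the spectral projection of $H$ for the interval $[0,1]$, and for $1\le j\le J$, let $\Pi_j$ be the one for $(2^{j-1},2^j]$. Since $2^j\Pi_j\preceq2H$ for $j\ge1$, we have
\begin{equation}\label{eq:diag}
2^j(\Pi_j)_{uu}\le6\qquad\text{for all }0\le j\le J\text{ and }u\in Y.
\end{equation}
The projections $\Pi_r\otimes\Pi_p\otimes\Pi_q$ are mutually orthogonal and sum to the identity. So there are $p,q,r$ such that
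\[
\Lambda:=\|(\Pi_r\otimes\Pi_p\otimes\Pi_q)A\|_{\mathrm F}^2\ge\frac{3m}{(J+1)^3}.
\]
As $A$ is symmetric, we may assume that $r\le p$ and $r\le q$.

Let $y,z$ be independent and uniform on $\{\pm1\}^Y$, and let $h_u=(\Pi_py)^{\mathsf T}A_u(\Pi_qz)$. Define
\[
y'=2^{r/2}\Pi_py,\qquad z'=2^{r/2}\Pi_qz,\qquad w'=D^{-1/2}\Pi_rh.
\]
For every $\zeta\in\R^Y$, we have
\[
\E[\langle\zeta,h\rangle^2]=\Big\|\Pi_p\Big(\sum_u\zeta_uA_u\Big)\Pi_q\Big\|_{\mathrm F}^2\le D\,\zeta^{\mathsf T}\Gamma\zeta.
\]
Hence $\E[w'w'^{\mathsf T}]\preceq\Pi_r\Gamma\Pi_r\preceq\Pi_rH\Pi_r\preceq2^r\Pi_r$. Thus each $x\in\{y',z',w'\}$ satisfies $\E[xx^{\mathsf T}]\preceq2^r\Pi_j$ for some $j\ge r$. By \eqref{eq:diag} and \eqref{eq:H}, each of these three vectors satisfies
\[
\E[x_u^2]\le6\quad\text{for all }u,\qquad\text{and}\qquad\E[f_2(x)]\ge-2^r\tau\tr H\ge-2^r\cdot7\tau m/D.
\]
Furthermore,
\[
\E[T(y',z',w')]=\frac{2^r}{8\sqrt D}\,\E[\langle h,\Pi_rh\rangle]=\frac{2^r\Lambda}{8\sqrt D}.
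\]

For fixed signs $s_1,s_2,s_3$, the coordinates of $s_1y'+s_2z'+s_3w'$ have degree at most $2$ and second moment at most $54$. We apply Lemma \ref{lem:truncate} to this vector and average over the signs using Lemma \ref{lem:decouple}. This gives
\[
2^r\Big(\frac{\eps^3\Lambda}{8\sqrt D}-\frac{21\eps^2\tau m}{D}\Big)\le M+\frac{Cm}D
\]
for an absolute constant $C>0$. The right-hand side is positive and $2^r\ge1$, so the inequality remains true without the factor $2^r$. By Lemma \ref{lem:energy},
\[
\eps^2\tau m/D=\eps^2m/D+2\eps^2\tr|F|=O(M+m/D).
\]
We conclude that
\[
M+\frac mD=\Omega\Big(\frac{\eps^3\Lambda}{\sqrt D}\Big)=\Omega\Big(\frac{m}{\sqrt D(\log D)^6}\Big).
\]
Since $D$ is large, the term $m/D$ is negligible, and the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection*{Constants and logarithms}

By Theorems \ref{thm:trevisan} and \ref{thm:main}, if $\mathrm{NP}\ne\mathrm{RP}$, then the best ratio of a randomized polynomial-time algorithm for Max-3SAT at degree $D$ is $7/8+\Theta(1/\sqrt D)$. The constant given by our proof is very small, and we do not determine the optimal one. We have also made no attempt to optimize the power of the logarithm in Theorem \ref{thm:absolute}.

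\subsection*{The role of arity three}

Our argument depends on the arity in two main ways. In Lemma \ref{lem:parity}, removing the top coefficient of a constraint leaves a polynomial of degree two, which the SDP can see. In Lemma \ref{lem:decouple}, the only terms that compete with the gain are quadratic, so the loss is governed by correlations of pairs. Neither statement holds for longer clauses, and we make no claim about them.

\end{document}
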